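\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumitem,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\newcommand{\T}{\mathsf T}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\X}{\mathcal X}

\begin{document}

\title{Spherical two-distance sets: the exceptional dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spherical two-distance sets, equiangular lines, tight spherical designs, flat bilinear maps}
\subjclass{Primary 52C35; Secondary 05B40, 15A63}

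\begin{abstract}
We show that, for every $d \geqslant 7$, the maximum cardinality of a spherical two-distance set in $d$ dimensions is either $d(d+1)/2$ or $d(d+3)/2$, and that the second value occurs precisely when there is a tight spherical $5$-design in $d+1$ dimensions.
This determines the maximum in dimensions $46$ and $78$, the two smallest open cases, and in infinitely many others.
The proof rests on a completion theorem for equiangular lines.
\end{abstract}

\maketitle

\section{Introduction}

A set of unit vectors in Euclidean space is called a \textbf{spherical two-distance set} if the inner products of its distinct members take at most two values.
We write $g(d)$ for the largest cardinality of such a set in $\R^d$.
In 1977, Delsarte, Goethals, and Seidel~\cite{DGS} proved the upper bound in
\begin{equation}\label{eq:dgs}
\frac{d(d+1)}{2} \leqslant g(d) \leqslant \frac{d(d+3)}{2}.
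\end{equation}
The lower bound comes from the midpoints of the edges of a regular simplex, and the upper bound is attained for $d = 2, 6, 22$.

Musin~\cite{Musin} showed that the lower bound is the true value for $7 \leqslant d \leqslant 39$ with $d \ne 22, 23$.
Barg and Yu~\cite{BargYu} extended this to $23 \leqslant d \leqslant 93$, but had to leave out $d = 46$ and $d = 78$.
After further progress by Yu~\cite{Yu}, it was shown by Glazyrin and Yu~\cite{GlazYu} that $g(d) = d(d+1)/2$ for every $d \geqslant 7$ such that $d+3$ is not an odd square.
We call the remaining dimensions $22, 46, 78, 118, 166, \dots$ \textbf{exceptional}.

These dimensions are tied to equiangular lines.
Denote by $N(D)$ the largest number of lines through the origin of $\R^D$ that pairwise make the same angle.
Gerzon's bound states that $N(D) \leqslant \binom{D+1}{2}$, and for $D > 3$ equality requires $D+2$ to be an odd square~\cite{LS}.
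Equality holds if and only if $\R^D$ contains a tight spherical $5$-design, and it then yields a two-distance set attaining the upper bound in \eqref{eq:dgs} for $d = D-1$~\cite{DGS}.
Many such designs have been ruled out.
As far as we are aware, however, the nonexistence of the design was only known to lower the upper bound in \eqref{eq:dgs} by one, leaving for instance $1081 \leqslant g(46) \leqslant 1126$.
We prove that no intermediate value can occur.

\begin{theorem}\label{thm:main}
Let $d \geqslant 7$.
If $N(d+1) = \binom{d+2}{2}$ then $g(d) = d(d+3)/2$.
Otherwise $g(d) = d(d+1)/2$.
\end{theorem}

Bannai, Munemasa, and Venkov~\cite{BMV} proved that there is no tight spherical $5$-design in dimension $(2m+1)^2-2$ for infinitely many $m$, among them $m = 3$ and $m = 4$.
Nebe and Venkov~\cite{NV} excluded further values, including $m = 6$, and more criteria were recently given by Xu~\cite{Xu}.
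Each such result now determines a value of $g$.

\begin{corollary}\label{cor:values}
$g(46) = 1081$, $g(78) = 3081$, and $g(166) = 13861$.
Moreover, $g(d) = d(d+1)/2$ for infinitely many exceptional $d$.
\end{corollary}

Table~\ref{tab:g} shows the resulting values, which are now complete for $d \leqslant 117$.

\begin{table}[ht]
\centering
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccccccccccccc}
$d$ & 2 & 3 & 4 & 5 & 6 & 7--21 & 22 & 23--45 & 46 & 47--77 & 78 & 79--117 & 118 \\ \hline
$g(d)$ & 5 & 6 & 10 & 16 & 27 & $\binom{d+1}{2}$ & 275 & $\binom{d+1}{2}$ & \textbf{1081} & $\binom{d+1}{2}$ & \textbf{3081} & $\binom{d+1}{2}$ & \textbf{7021 or 7139}
\end{tabular}
\medskip
\caption{The values of $g(d)$ for $2 \leqslant d \leqslant 118$. Entries in bold are new.}
\label{tab:g}
\end{table}

Theorem~\ref{thm:main} is a consequence of a completion theorem, similar in spirit to Bruck's theorem on nets~\cite{Bruck}.

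\begin{theorem}\label{thm:complete}
Let $a \geqslant 5$ be an odd integer and let $D = a^2-2$.
Let $\mathcal L$ be a system of $n$ equiangular lines in $\R^D$ with angle $\arccos(1/a)$.
Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $n \geqslant \binom D2 + 2$, or
\item $n = \binom D2+1$ and the lines are spanned by unit vectors lying in an affine hyperplane that misses the origin.
\end{enumerate}
Then $\mathcal L$ is contained in a system of $\binom{D+1}{2}$ equiangular lines in $\R^D$.
\end{theorem}

This also lowers the bounds $N(47) \leqslant 1127$ and $N(79) \leqslant 3159$, which follow from \cite{BMV}, to $N(47) \leqslant 1082$ and $N(79) \leqslant 3082$ (see Corollary~\ref{cor:gap}).

Our strategy has some resemblance to the proof by Greaves, Syatriadi, and Yatsyna~\cite{GSY} that $N(17) = 48$.
When a line system is close to extremal, most of the spectrum of its Seidel matrix is forced.
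Those authors remove the forced part and study the spectral projections of small rank that remain.
The diagonal entries of these projections satisfy trace identities, and the off-diagonal entries must be \emph{compatible} with a second description of the same matrix.
We work with the tensor squares of the spanning vectors.
Here the remaining projection has rank $\binom{D+1}{2}-n$, and its trace identities give Lemma~\ref{lem:ineq}.
The compatibility condition of \cite{GSY} comes from integrality and is tested by computer.
Ours comes from the symmetry of a tensor of order four, and it can be analysed in all dimensions at once (see Theorem~\ref{thm:flat}).

The paper is organised as follows.
Section~\ref{sec:lines} reduces the problem to equiangular lines with one particular angle.
In Section~\ref{sec:residual}, we attach a flat bilinear map to such a line system and state a structure theorem for flat maps.
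Sections~\ref{sec:cuts}, \ref{sec:eigen}, and \ref{sec:dominant} develop, one after another, the tools that prove this theorem.
In Section~\ref{sec:proofs}, we deduce Theorems~\ref{thm:complete} and \ref{thm:main}.

\section{From two-distance sets to equiangular lines}\label{sec:lines}

In this section, we collect the published results that we need.
Denote by $N_{1/b}(D)$ the largest number of equiangular lines in $\R^D$ with angle $\arccos(1/b)$, where $b > 1$.

\begin{theorem}\label{thm:known}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item \textup{(\cite{LS})} If $N_{1/b}(D) > 2D$ then $b$ is an odd integer. If $D < b^2$ then $N_{1/b}(D) \leqslant D(b^2-1)/(b^2-D)$.
\item \textup{(\cite{Yu})} If $b \geqslant 3$ and $b^2-2 \leqslant D \leqslant 3b^2-16$ then $N_{1/b}(D) \leqslant (b^2-1)(b^2-2)/2$.
\item \textup{(\cite{GlazYu})} If $b \geqslant 3$ then $N_{1/b}(D) \leqslant D(2b^2/3+4/7)+2$.
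\item \textup{(\cite{Musin})} A spherical two-distance set in $\R^d$ whose two inner products have nonnegative sum has at most $d(d+1)/2$ elements.
\item \textup{(\cite{GlazYu})} If $d \geqslant 7$ and $d+3$ is not an odd square then $g(d) = d(d+1)/2$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:angle}
Let $a \geqslant 5$ be odd and $D = a^2-2$.
If $N_{1/b}(D) > \binom D2$ then $b = a$.
\end{lemma}

\begin{proof}
Since $D \geqslant 23$, Theorem~\ref{thm:known}(a) shows that $b$ is an odd integer.
If $b \geqslant a+2$ then $b^2-D \geqslant 26$, and so $N_{1/b}(D) \leqslant D(1+(D-1)/26) < \binom D2$.
Suppose that $3 \leqslant b \leqslant a-2$.
If $D \leqslant 3b^2-16$ then part (b) gives $N_{1/b}(D) \leqslant \binom{b^2-1}{2} < \binom D2$.
Otherwise $b^2 \leqslant (D+15)/3$, and part (c) gives $N_{1/b}(D) \leqslant D(2D/9+4)+2 < \binom D2$.
\end{proof}

The lifting in the next proof is standard (see \cite{DGS,GlazYu}).

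\begin{lemma}\label{lem:lift}
Let $a \geqslant 5$ be odd and $D = a^2-2$.
If $g(D-1) > \binom D2$ then there is a line system satisfying the hypotheses of Theorem~\ref{thm:complete}.
\end{lemma}

\begin{proof}
Take a spherical two-distance set in $\R^{D-1}$ with more than $\binom D2$ elements and with inner products $\alpha_1 > \alpha_2$.
By Theorem~\ref{thm:known}(d), the number $\theta = -(\alpha_1+\alpha_2)/2$ is positive.
Append the coordinate $\sqrt\theta$ to each vector.
The new vectors have equal length, have pairwise inner products $\pm(\alpha_1-\alpha_2)/2$, and lie in an affine hyperplane that misses the origin.
They therefore span distinct equiangular lines, whose angle is $\arccos(1/a)$ by Lemma~\ref{lem:angle}.
\end{proof}

\section{Flat maps and the residual map of a line system}\label{sec:residual}

In this section, we define flat maps and construct one from a line system.
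Let $E$ and $V$ be real vector spaces and let $W$ be a nonzero Euclidean space, all of finite dimension.
We write a bilinear map $\beta \colon E \times V \to W$ as a product $(u,v) \mapsto uv$.
For subsets $A \subseteq E$ and $B \subseteq V$, the span of their products is denoted by $AB$.
Following Moore~\cite{Moore}, we call $\beta$ \textbf{flat} if
\begin{equation}\label{eq:flat}
\langle uv, u'v' \rangle = \langle uv', u'v \rangle \quad \text{for all } u,u' \in E \text{ and } v,v' \in V.
\end{equation}
We always assume in addition that $EV = W$.
Thus we may identify each $y \in W$ with the bilinear form $(u,v) \mapsto \langle y, uv\rangle$.

Let $\beta$ be flat and let $U$ be a subspace of $W$, with orthogonal projection $P_U$.
Set $E^U \coloneqq \{u \in E : uV \perp U\}$ and $V^U \coloneqq \{v \in V : Ev \perp U\}$.
The \textbf{index} of $U$ is
\[
\ind U \coloneqq \dim (E/E^U) + \dim (V/V^U) - \dim U,
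\]
and the index of $\beta$ is $\ind W$.
We have $E^{U+U'} = E^U \cap E^{U'}$ and $E^{U \cap U'} \supseteq E^U+E^{U'}$, and likewise for $V$.
Hence
\begin{equation}\label{eq:submod}
\ind(U+U') + \ind(U \cap U') \leqslant \ind U + \ind U'.
\end{equation}

For a symmetric operator $\Phi$ on $W$, define
\[
K_\Phi(u,u';v,v') \coloneqq \langle \Phi(uv), u'v' \rangle - \langle \Phi(uv'), u'v \rangle .
\]
This form is alternating in $u,u'$ and in $v,v'$.
We abbreviate $K_{P_U}$ to $K_U$, and we call the subspace $U$ \textbf{flat} if $K_U = 0$.
If $U \ne 0$ is flat then $\beta_U \coloneqq P_U\beta$ is a flat map onto $U$, and neither the index nor the flatness of a subspace of $U$ changes when $\beta$ is replaced by $\beta_U$.
Since $K_\Phi$ is linear in $\Phi$, an orthogonal sum of flat subspaces is flat, and so is the orthogonal complement of one flat subspace in another.
In particular, $W$ is an orthogonal sum of \textbf{minimal} flat subspaces, that is, nonzero flat subspaces containing no smaller one.

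\begin{example}\label{ex:points}
Let $\lambda_j \in E^*$ and $\mu_j \in V^*$ be such that $\lambda_1 \otimes \mu_1, \dots, \lambda_t \otimes \mu_t$ are linearly independent.
Then $uv = (\lambda_j(u)\mu_j(v))_j \in \R^t$ defines a flat map, and each coordinate axis is a flat subspace of index $1$.
Not every flat map is of this kind.
Blekherman~\cite{Blek} described extreme positive semidefinite moment matrices of rank $6$ for quartics in four variables.
These give flat maps $\R^4 \times \R^4 \to \R^6$ for which $\R^6$ is minimal, of index $2$.
\end{example}

The following theorem is proved in Sections~\ref{sec:cuts}--\ref{sec:dominant}.

\begin{theorem}\label{thm:flat}
Let $\beta \colon E \times V \to W$ be a flat map.
Then either some nonzero subspace of $W$ has index at most $1$, or $W$ is an orthogonal sum of flat subspaces of index $2$.
\end{theorem}

\begin{remark}
A theorem of Cartan~\cite{Cartan} (see also \cite{Moore}) diagonalises symmetric flat maps with $\dim W = \dim(V/V^W)$.
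We need to allow $\dim W$ to be almost twice as large.
The threshold $2$ for the index also appears in quantum information theory.
Leinaas, Myrheim, and Sollid~\cite{LMS} conjectured that an entangled extreme state with positive partial transpose and local ranks $m$ and $m'$ has rank at least $m+m'-2$, and Chen and \DJ okovi\'c~\cite{CD} proved this for small local rank.
We do not use any of these results.
\end{remark}

For the rest of this section, let $a \geqslant 5$ be odd, $D = a^2-2$, and $c = D+1 = a^2-1$.
Let $x_1,\dots,x_n \in \R^D$ satisfy $x_i^\T x_i = a$ and $x_i^\T x_j = \pm 1$ for $i \ne j$, and suppose that
\[
t \coloneqq \binom{D+1}{2} - n
\]
is positive.
On the space of real symmetric matrices of order $D$, define
\[
M(Q) \coloneqq c\left(Q + \tfrac12 (\tr Q) I\right) \quad \text{and} \quad \langle Q,Q' \rangle \coloneqq \tr (M(Q)Q').
\]
This is a positive definite inner product, so $M$ is injective.
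Set $Q_i \coloneqq (x_ix_i^\T - I/a)/c$.
Since $a - D/a = 2/a$, we have $M(Q_i) = x_ix_i^\T$, and therefore $\langle Q_i,Q\rangle = x_i^\T Q x_i$.
It follows that $Q_1,\dots,Q_n$ are orthonormal.
Their orthogonal complement
\[
W \coloneqq \{Q : x_i^\T Q x_i = 0 \text{ for all } i\}
\]
has dimension $t$.
The \textbf{residual map} $\R^D \times \R^D \to W$ is given by $uv \coloneqq P_W\left(\tfrac12(uv^\T+vu^\T)\right)$.

\begin{lemma}\label{lem:residual}
The residual map is flat, and $\langle y,uv\rangle = u^\T M(y) v$ for $y \in W$.
There exists $s \in W$ such that, for all $y,y' \in W$ and all $i$,
\[
\tr M(y) = a\langle s,y\rangle, \qquad x_i^\T M(y)x_i = \langle s,y\rangle, \qquad \tr(M(y)M(y')) = c\langle y,y'\rangle + \langle s,y\rangle\langle s,y'\rangle .
\]
\end{lemma}

\begin{proof}
Subtracting the components along the $Q_i$, we find that $\langle uv,u'v'\rangle$ equals
\[
\frac c2\left((u^\T u')(v^\T v') + (u^\T v')(v^\T u') + (u^\T v)(u'^\T v')\right) - \sum_{i=1}^n (x_i^\T u)(x_i^\T v)(x_i^\T u')(x_i^\T v').
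\]
This is symmetric in all four vectors, which gives \eqref{eq:flat}.
Define $s$ by $\langle s,y\rangle = \tfrac12 ac \tr y$ for $y \in W$.
The other identities follow from the definition of $M$, using $D+2 = a^2$ and $x_i^\T y x_i = 0$.
\end{proof}

\begin{corollary}\label{cor:newline}
If $M(y)$ has rank one for some $y \in W$ then the line system extends to $n+1$ equiangular lines.
\end{corollary}

\begin{proof}
Scale $y$ so that $M(y) = xx^\T$ with $x^\T x = a$.
Then $\langle s,y\rangle = 1$, and hence $(x_i^\T x)^2 = 1$ for all $i$.
\end{proof}

For a subspace $U \subseteq W$, let $\rho(U)$ be the dimension of the sum of the column spaces of the matrices $M(y)$ with $y \in U$.
Then $\ind U = 2\rho(U) - \dim U$.

\begin{lemma}\label{lem:ineq}
Let $F \subseteq W$ be flat for the residual map and let $U$ be a nonzero subspace of $F$.
Then
\[
\dim U - 1 \leqslant (\rho(U)-1)\left(1 + \frac{\dim F}{c}\right).
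\]
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_f$ be an orthonormal basis of $F$ whose first $h$ members span $U$, and write $M_j = M(y_j)$.
Let $\Pi$ be an orthogonal projection of $\R^D$ whose image has orthonormal basis $(e_p)$.
Summing the equations $K_F(e_p,e_q;e_p,e_q) = 0$ over $p$ and $q$ gives
\begin{equation}\label{eq:trace}
\sum_{j=1}^f (\tr \Pi M_j)^2 = \sum_{j=1}^f \tr\left((\Pi M_j \Pi)^2\right).
\end{equation}
For $\Pi = I$, this reads $a^2\|P_Fs\|^2 = cf + \|P_Fs\|^2$.
Thus $\|P_Fs\|^2 = f$.

Now let $\Pi$ project onto the sum of the column spaces of $M_1,\dots,M_h$.
Write $\rho = \rho(U)$ and $\sigma = \|P_Us\|^2$, and set $z = \sum_j (\tr \Pi M_j)y_j$.
Then $z = aP_Us + z'$ with $z' \perp U$.
For $j \leqslant h$ we have $\Pi M_j\Pi = M_j$, and for $j > h$ we have $\tr((\Pi M_j\Pi)^2) \geqslant (\tr \Pi M_j)^2/\rho$.
Hence \eqref{eq:trace} gives $a^2\sigma + \|z'\|^2 \geqslant ch + \sigma + \|z'\|^2/\rho$, that is,
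\begin{equation}\label{eq:h}
ch \leqslant c\sigma + (1-1/\rho)\|z'\|^2 .
\end{equation}
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:residual},
\[
\|z\|^4 = (\tr \Pi M(z))^2 \leqslant \rho(c+f)\|z\|^2 \quad \text{and} \quad a^2\sigma^2 = (\tr \Pi M(P_Us))^2 \leqslant \rho(c\sigma+\sigma^2).
\]
Thus $\|z'\|^2 \leqslant \rho(c+f) - a^2\sigma$ and $\sigma(a^2-\rho) \leqslant \rho c$.
Substituting into \eqref{eq:h}, we obtain
\[
ch \leqslant (\rho-1)(c+f) + \sigma(a^2-\rho)/\rho \leqslant (\rho-1)(c+f) + c. \qedhere
\]
\end{proof}

\section{Null pairs and cuts}\label{sec:cuts}

In this section and the next two, $\beta \colon E \times V \to W$ is an arbitrary flat map.
We call $\beta$ \textbf{reduced} if $E^W = 0$ and $V^W = 0$.
Factoring out $E^W$ and $V^W$ affects neither indices nor flat subspaces.
We therefore assume that $\beta$ is reduced, and we apply the notions below to other flat maps by reducing them first.

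We extend $\beta$ and the inner product bilinearly to the complexifications, and we write $\|w\|^2 = \langle w,\overline w\rangle$.
By \eqref{eq:flat},
\begin{equation}\label{eq:conj}
\|uv\| = \|u\overline v\| \quad \text{for all } u \in E_\CC \text{ and } v \in V_\CC .
\end{equation}
In particular, if $uv = 0$ or $u\overline v = 0$ then the real and imaginary parts of $u$ annihilate those of $v$.
(This observation is familiar from the theory of states with positive partial transpose; see \cite{CD}.)
A property holds at a \textbf{general} point of an irreducible variety if it holds outside a proper closed subvariety.

A pair of real subspaces $A \subseteq E$ and $B \subseteq V$ is a \textbf{null pair} if $AB = 0$.
In that case \eqref{eq:flat} gives $AV \perp EB$.
A null pair is \textbf{maximal} if each of $A$ and $B$ is the full annihilator of the other.

\begin{lemma}\label{lem:finite}
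There are only finitely many maximal null pairs.
\end{lemma}

\begin{proof}
Let $Z$ be an irreducible component of $\{(u,v) \in E_\CC \times V_\CC : uv = 0\}$.
The map $((u,v),(u',v')) \mapsto u\overline{v'}$ on $Z \times Z$ is holomorphic in its first argument and antiholomorphic in its second.
By \eqref{eq:conj}, it vanishes on the diagonal.
Expanding it in local coordinates at a smooth point of $Z$ shows that it vanishes on an open set, and hence on all of $Z \times Z$.
Therefore $Z \subseteq A_\CC \times B_\CC$ for some null pair $(A,B)$.
Conversely, for each null pair, the irreducible set $A_\CC \times B_\CC$ lies in some component.
Thus the maximal null pairs correspond to the components.
\end{proof}

For subspaces $A \subseteq E$ and $B \subseteq V$, denote by $\X(A,B)$ the Zariski closure of $\{uv : u \in A_\CC,\ v \in B_\CC\}$.
It is an irreducible cone.
Set $\X \coloneqq \X(E,V)$.
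If $(A,B)$ is a null pair, $p \in A_\CC$, and $q \in B_\CC$, then
\begin{equation}\label{eq:limit}
\lim_{\varepsilon \to 0} \varepsilon^{-1}(p+\varepsilon u)(q+\varepsilon v) = pv + uq .
\end{equation}
Consequently,
\begin{equation}\label{eq:incl}
\X(A,V) + \X(E,B) \subseteq \X .
\end{equation}
The left-hand side is a direct product, since $AV \perp EB$.
A \textbf{cut} is a maximal null pair with $A \ne 0$ and $B \ne 0$ for which equality holds in \eqref{eq:incl}.
For a cut we have $W = AV \oplus EB$ with both summands nonzero, and we call $P_{AV}$ a \textbf{cut projection}.

\begin{lemma}\label{lem:arc}
The following holds for general $w \in \X$.
Let $u(\zeta) = \sum_i u_i\zeta^i$ and $v(\zeta) = \sum_j v_j\zeta^j$ be convergent power series in $E_\CC$ and $V_\CC$, with $u_0 \ne 0$ and $v_0 \ne 0$.
Suppose that $u(\zeta)v(\zeta) = \zeta^k w$ with $k \geqslant 1$.
Then, whenever $i+j = k-1$, there is a cut $(A,B)$ with $u_0,\dots,u_i \in A_\CC$ and $v_0,\dots,v_j \in B_\CC$.
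\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, we may assume that $w \notin \X(A,V)+\X(E,B)$ for every maximal null pair for which the inclusion \eqref{eq:incl} is strict.
By \eqref{eq:conj},
\[
\sum_{l,m} u_l\overline{v_m}\,\zeta^l\overline\zeta{}^m = O(|\zeta|^k).
\]
Hence $u_l\overline{v_m} = 0$ whenever $l+m < k$.
So the real and imaginary parts of $u_0,\dots,u_i$ and of $v_0,\dots,v_j$ lie in a maximal null pair $(A,B)$.
Let $p(\zeta)$ and $q(\zeta)$ be the truncations of $u(\zeta)$ and $v(\zeta)$ after degrees $i$ and $j$.
Then $pq = 0$ and $(u-p)(v-q) = O(\zeta^{k+1})$, and so
\[
\zeta^{-k}pv + \zeta^{-k}uq \longrightarrow w \quad \text{as } \zeta \to 0 .
\]
Thus $w$ lies in the closed set $\X(A,V)+\X(E,B)$, and $(A,B)$ is a cut.
\end{proof}

Denote by $\widetilde W$ the space of real bilinear forms on $E \times V$ that vanish on $A \times B$ for every cut $(A,B)$.
Note that $W \subseteq \widetilde W$.

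\begin{proposition}\label{pro:fibre}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item For general $w \in \X$, each $Y \in \widetilde W$ takes only finitely many values on $\{(u,v) : uv = w\}$.
\item If $\ind W \geqslant 2$ then the subspaces $B$, where $(A,B)$ runs over the cuts, span $V$.
In particular, a cut exists.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w$ be general.
The solutions of $uv = w$, taken up to the scaling $(u,v) \mapsto (\theta u,\theta^{-1}v)$, form a locally closed subset $\mathcal F$ of $\mathbb P(E_\CC) \times \mathbb P(V_\CC)$.
Consider an irreducible curve in $\mathcal F$, and let $C$ be the normalisation of its closure.
The maps from $C$ to the two projective spaces are given by nowhere-vanishing sections $u$ of $E_\CC \otimes \mathcal M_1$ and $v$ of $V_\CC \otimes \mathcal M_2$.
Here $\mathcal M_1$ and $\mathcal M_2$ are line bundles of degrees $d_1,d_2 \geqslant 0$, and $d_1+d_2 > 0$.
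We have $uv = fw$ for a nonzero section $f$ of $\mathcal M_1 \otimes \mathcal M_2$.
At a zero of $f$ of order $k$, we can trivialise the bundles so that Lemma~\ref{lem:arc} applies.

(a) By Lemma~\ref{lem:arc}, at such a zero we have $Y(u_i,v_j) = 0$ for all $i+j < k$.
Hence $Y(u,v)/f$ has no poles on $C$ and is constant.
The function that $Y$ defines on $\mathcal F$ is thus constant on every irreducible curve, and so on every irreducible component.

(b) Suppose that a nonzero $\mu \in V^*$ vanishes on every such $B$.
Choose a general point $(u^*,v^*)$ and put $w = u^*v^*$.
Then $\mu(v^*) \ne 0$, and $u^* \notin A_\CC$ for every cut $(A,B)$.
The fibre of $\beta$ has dimension at least $\ind W \geqslant 2$ at $(u^*,v^*)$, so we may take $C$ to pass through the corresponding point of $\mathcal F$.
By Lemma~\ref{lem:arc} with $i = 0$, the nonzero section $\mu(v)$ of $\mathcal M_2$ vanishes at each zero of $f$ to at least the same order as $f$.
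Therefore $d_2 \geqslant d_1+d_2$.
Hence $d_1 = 0$, and $u$ is proportional to $u^*$ everywhere on $C$.
But $f$ has a zero, and there Lemma~\ref{lem:arc} places $u^*$ in some $A_\CC$, a contradiction.
\end{proof}

\section{Common eigenvectors of the cut projections}\label{sec:eigen}

In this section, we relate subspaces of small index to the cut projections.
Choose one of the two spaces $AV$ and $EB$ for each cut $(A,B)$, and intersect all the chosen spaces.
If the intersection is nonzero, we call it a \textbf{common eigenspace}.
When there are no cuts, $W$ itself is a common eigenspace.
We say that $\beta$ is \textbf{dominant} if $\X = W_\CC$.

For a general real point $(u,v)$, the product $uv$ is a smooth point of $\X$ with tangent space $T_\CC$, where
\[
T \coloneqq uV+Ev .
\]
Each cut decomposes $\X$ as a direct product, so $T$ is invariant under every cut projection.

\begin{lemma}\label{lem:additive}
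Let $Y \in \widetilde W$ and let $(u,v)$ be a general real point.
There is a holomorphic function $\eta$ on a neighbourhood of $uv$ in $T_\CC$, homogeneous of degree $1$, such that $Y(u',v') = \eta(P_T(u'v'))$ for all $(u',v')$ near $(u,v)$.
For each cut $(A,B)$ with projection $P$, we can write
\[
\eta(z) = \eta_+(Pz) + \eta_-(z-Pz)
\]
near $uv$, with $\eta_\pm$ holomorphic.
We may take $\eta_- = 0$ if $Y(E,B) = 0$, and $\eta_+ = 0$ if $Y(A,V) = 0$.
\end{lemma}

\begin{proof}
Define cones $\widehat\X(A,B)$ and $\widehat\X$ in $W_\CC \oplus \CC$ in the same way as $\X(A,B)$ and $\X$, using the map $(\beta,Y)$ in place of $\beta$.
By Proposition~\ref{pro:fibre}(a), we have $\dim\widehat\X = \dim\X$.
Hence, near the general point $\widehat w = (uv,Y(u,v))$, the cone $\widehat\X$ is the graph of a holomorphic function $\xi$ on $\X$.

Let $(A,B)$ be a cut.
Since $Y$ vanishes on $A \times B$, the limit \eqref{eq:limit} is also valid for $(\beta,Y)$.
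So addition maps $\widehat\X(A,V) \times \widehat\X(E,B)$ into $\widehat\X$.
The image is dense, because its projection is dense in $\X$.
Thus $\widehat w$ is a sum of general points of $\widehat\X(A,V)$ and $\widehat\X(E,B)$.
Through these points pass the graphs of local holomorphic functions $\xi_+$ on $\X(A,V)$ and $\xi_-$ on $\X(E,B)$, and the sum of the two graphs lies in $\widehat\X$.
Therefore $\xi(w) = \xi_+(Pw)+\xi_-(w-Pw)$ near $uv$.
If $Y(E,B) = 0$ then $\xi_- = 0$, and if $Y(A,V) = 0$ then $\xi_+ = 0$.

Finally, $P_T$ restricts to a local chart of $\X$ at $uv$.
It commutes with $P$, so it is a product of charts of the two factors.
Take $\eta$ to be $\xi$ written in this chart.
\end{proof}

\begin{proposition}\label{pro:eigen}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item Every common eigenspace has index at most $1$.
\item If there is no common eigenspace then $\beta$ is dominant and $\widetilde W = W$.
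\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $U$ be a common eigenspace, and let $L \subseteq E^*$ and $R \subseteq V^*$ be the annihilators of $E^U$ and $V^U$.
Take $\lambda \in L$ and $\mu \in R$.
For each cut, either $U \subseteq AV$ and $\mu(B) = 0$, or $U \subseteq EB$ and $\lambda(A) = 0$.
So $Y = \lambda \otimes \mu$ belongs to $\widetilde W$.
By Lemma~\ref{lem:additive}, the gradient $y \in T$ of $\eta$ at $uv$ lies in $U$.
It satisfies
\[
\langle y, u'v\rangle = \lambda(u')\mu(v) \quad \text{and} \quad \langle y, uv'\rangle = \lambda(u)\mu(v') \quad \text{for all } u' \in E,\ v' \in V .
\]
By linearity, a single general point $(u,v)$ serves for all $\lambda$ and $\mu$.
The image of the linear map
\[
U \to L \oplus R, \qquad y \mapsto (\langle y,\,\cdot\,v\rangle, \langle y,u\,\cdot\,\rangle)
\]
therefore contains every $(\lambda,\mu)$ with $\lambda(u) = \mu(v) = 1$.
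These pairs span a hyperplane.
Hence $\dim U \geqslant \dim L+\dim R-1$.

(b) Let $Y \in \widetilde W$, and let $\tau$ be the third derivative of $\eta$ at any point near $uv$.
This is a symmetric trilinear form on $T_\CC$.
By Lemma~\ref{lem:additive}, each cut projection $P$ satisfies $\tau(Pz_1,z_2-Pz_2,z_3) = 0$, and so $\tau(Pz_1,z_2,z_3) = \tau(z_1,Pz_2,z_3)$.
For two cut projections $P$ and $P'$, we deduce that
\[
\tau(PP'z_1,z_2,z_3) = \tau(z_1,Pz_2,P'z_3) = \tau(P'Pz_1,z_2,z_3).
\]
Thus the subspace $T_0 = \{z \in T : \tau(z,\cdot,\cdot) = 0\}$ is invariant under the cut projections and contains $(PP'-P'P)T$.
It follows that the cut projections commute on the orthogonal complement of $T_0$ in $T$.
They have no common eigenvector, so $T_0 = T$ and $\tau = 0$.

Hence $\eta$ is a polynomial, and it is linear by homogeneity.
This means that $Y$ is the bilinear form of a vector in $T$.
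Letting $Y$ run over a basis of $\widetilde W$, we obtain $\widetilde W \subseteq T \subseteq W$.
Therefore $\widetilde W = W = T$, and $\dim \X = \dim W$.
\end{proof}

\section{Dominant flat maps}\label{sec:dominant}

In this section, we bound the index of a minimal flat subspace of a dominant map.
Note that if $\beta$ is dominant and $(A,B)$ is a cut, then $\X(A,V) = (AV)_\CC$ and $\X(E,B) = (EB)_\CC$.
We say that a cut with projection $P$ \textbf{splits} a subspace $U$ if $U$ is invariant under $P$ and $0 \ne PU \ne U$.

\begin{lemma}\label{lem:basic}
Let $\beta$ be dominant and let $U$ be a nonzero subspace of $W$.
\begin{enumerate}[label=(\alph*)]
\item If $U$ is flat then $U$ is invariant under every cut projection.
\item We have $\ind U \geqslant 1$. If some cut splits $U$ then $\ind U \geqslant 2$.
\item If $\ind U = 1$ then $U$ is flat and lies in a common eigenspace.
\end{enumerate}
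\end{lemma}

\begin{proof}
(a) Let $(A,B)$ be a cut, $p \in A$, and $q \in B$.
Then $\langle P_U(pv),uq\rangle = \langle P_U(pq),uv\rangle = 0$.
So $P_U$ preserves $AV = (EB)^\perp$, and hence commutes with $P_{AV}$.

(b) A bilinear map on nonzero spaces of dimensions $m$ and $m'$ has an image of dimension at most $m+m'-1$.
Applying this to $P_U\beta$, with $m = \dim(E/E^U)$ and $m' = \dim(V/V^U)$, gives $\ind U \geqslant 1$.
Suppose that $(A,B)$ splits $U$, and let $e$ and $f$ be the dimensions of the images of $A$ in $E/E^U$ and of $B$ in $V/V^U$.
Applying the same bound to the restrictions of $P_U\beta$ to $A \times V$ and to $E \times B$ gives
\[
\dim(U \cap AV) \leqslant e+(m'-f)-1 \quad \text{and} \quad \dim(U \cap EB) \leqslant (m-e)+f-1 .
\]
Adding these, we obtain $\ind U \geqslant 2$.

(c) For $y \in W$, define an alternating form on $E \oplus V$ by $\omega_y((u,v),(u',v')) = \langle y,uv'-u'v\rangle$.
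Set $\Omega_U = \sum_y \omega_y \wedge \omega_y$, where $y$ runs over an orthonormal basis of $U$.
Up to a nonzero factor, $\Omega_U$ is $K_U$ regarded as a $4$-form on $E \oplus V$.
In particular, $\Omega_U = -\Omega_{U^\perp}$.

Let $\iota$ denote contraction with a general real point $(u,v)$, and put $\nu(y) = \iota\omega_y$.
Since $uV+Ev = W$, the map $\nu \colon W \to (E \oplus V)^*$ is injective.
Let $S$ be the annihilator of $E^U \oplus V^U$, which has dimension $\dim U+1$.
The hyperplane of $S$ vanishing at $(u,v)$ contains $\nu(U)$, and so equals $\nu(U)$.
As $\Omega_U \in \bigwedge^4 S$, it follows that $\iota\Omega_U \in \bigwedge^3\nu(U)$.
On the other hand, $\iota\Omega_U = -\iota\Omega_{U^\perp}$ lies in the ideal generated by $\nu(U^\perp)$.
Since $\nu(U) \cap \nu(U^\perp) = 0$, we conclude that $\iota\Omega_U = 0$.
This holds for general $(u,v)$, so $\Omega_U = 0$ and $U$ is flat.
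By (a) and (b), each cut projection acts on $U$ as $0$ or as the identity.
\end{proof}

Inside a subspace of index $1$, minimal flat subspaces can vary continuously.
The next lemma shows that the others cannot.

\begin{lemma}\label{lem:rigid}
Let $\beta$ be dominant, and suppose that every minimal flat subspace has index at most $2$.
Then only finitely many minimal flat subspaces lie in no subspace of index $1$.
\end{lemma}

\begin{proof}
We use induction on $\dim W$.
First suppose that there is a common eigenspace $U$.
By Proposition~\ref{pro:eigen}(a) and Lemma~\ref{lem:basic}, it has index $1$ and is flat.
Let $H$ be a minimal flat subspace lying in no subspace of index $1$.
Then $\ind(H+U) \geqslant 2$, so \eqref{eq:submod} gives $\ind(H \cap U) \leqslant 1$.
If $H \cap U$ were nonzero then it would be flat, and hence equal to $H$, which is impossible.
Thus $H \cap U = 0$.
Since $P_H$ commutes with the cut projections, it preserves $U$, and so $H \subseteq U^\perp$.
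Now apply the inductive hypothesis to $\beta_{U^\perp}$ (if $U = W$, there is no such $H$).

From now on, suppose that there is no common eigenspace.
By Lemma~\ref{lem:basic}, every nonzero subspace has index at least $2$.
We claim that $K_\Phi = 0$ for every symmetric operator $\Phi$ that commutes with all cut projections.
Indeed, for fixed $u'$ and $v'$, the form $(u,v) \mapsto K_\Phi(u,u';v,v')$ vanishes on every cut.
By Proposition~\ref{pro:eigen}(b), it belongs to $W$.
Since $K_\Phi(u,u';v,v') = K_\Phi(u',u;v',v)$, there is a symmetric bilinear form $\kappa$ on $W$ with $K_\Phi(u,u';v,v') = \kappa(uv,u'v')$.
Now $\kappa(uv,uv) = 0$ for all $u$ and $v$, and dominance gives $\kappa = 0$, as claimed.

Regard $W$ as a module for the algebra generated by the cut projections.
By the claim and Lemma~\ref{lem:basic}(a), the minimal flat subspaces are exactly the irreducible submodules.
Write $W$ as an orthogonal sum of irreducible submodules.
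It suffices to show that no two summands are isomorphic, for then they are the only irreducible submodules.

Suppose that $\psi \colon H_1 \to H_2$ is an isomorphism between two summands, each of dimension $h$.
Extend $\psi$ by zero on $H_1^\perp$ and set $\Phi = \psi+\psi^\T$, so that $K_\Phi = 0$.
Let $u \in E^{H_1}$ and $v \in V^{H_1}$.
For all $u'$ and $v'$, we have $\Phi(uv') \in H_1$ and $u'v \perp H_1$.
Hence $\langle \Phi(uv),u'v'\rangle = \langle \Phi(uv'),u'v\rangle = 0$, which gives $uv \perp H_2$.
Therefore the images $A$ of $E^{H_1}$ in $E_2 = E/E^{H_2}$ and $B$ of $V^{H_1}$ in $V_2 = V/V^{H_2}$ form a null pair for the reduced map $E_2 \times V_2 \to H_2$.
Both $H_1$ and $H_2$ have index $2$, so
\[
\dim A+\dim B = \left(\ind(H_1+H_2)+2h\right) - (2+h) \geqslant h = \dim E_2+\dim V_2-2 .
\]

If $A$ and $B$ are both nonzero, then both are proper subspaces and hence hyperplanes.
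If $A = 0$ then $\dim E_2 \leqslant 2$, and if $B = 0$ then $\dim V_2 \leqslant 2$.
In these two cases we replace $(A,B)$ by a cut of the map $E_2 \times V_2 \to H_2$, which exists by Proposition~\ref{pro:fibre}(b).
In every case we obtain a null pair of nonzero subspaces, one of which is a hyperplane.
By symmetry, suppose that $B$ is a hyperplane.
The subspace $AV_2$ of $H_2$ is nonzero, and it is proper because it is orthogonal to $E_2B$.
The form $K_{AV_2}$ is alternating in two variables from the one-dimensional space $V_2/B$, so it is zero.
This contradicts the minimality of $H_2$.
\end{proof}

\begin{proposition}\label{pro:dominant}
If $\beta$ is dominant then every minimal flat subspace has index at most $2$.
\end{proposition}

\begin{proof}
We use induction on $\dim W$.
Proper flat subspaces are covered by the inductive hypothesis, so suppose that $W$ is itself minimal and that $\ind W \geqslant 3$.
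Take a cut $(A,B)$.
The induced maps
\[
\beta^+ \colon A \times (V/B) \to AV \quad \text{and} \quad \beta^- \colon (E/A) \times B \to EB
\]
are flat, reduced, and dominant, and their indices add up to $\ind W$.
After exchanging the roles of $E$ and $V$ if necessary, we may assume that $\beta^+$ has index at least $2$.
Let $(A_1,B_1/B)$ be any cut of $\beta^+$.
We will show that
\begin{equation}\label{eq:goal}
K_{EB}(u,u';q,v) = 0 \quad \text{for all } u,u' \in E,\ q \in B_1,\ v \in V .
\end{equation}
By Proposition~\ref{pro:fibre}(b) applied to $\beta^+$, the subspaces $B_1$ span $V$.
So \eqref{eq:goal} implies that $EB$ is flat, which contradicts the minimality of $W$.

We have an orthogonal decomposition $W = A_1V \oplus AB_1 \oplus EB$.
The space $W' \coloneqq EB_1$ is orthogonal to the first summand and contains the other two.
Hence $W' = AB_1 \oplus EB$ and $\dim W' < \dim W$.
Let $\gamma \colon E \times B_1 \to W'$ be the restriction of $\beta$.
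Since $\X(A,B_1) = (AB_1)_\CC$ and $\X(E,B) = (EB)_\CC$, the inclusion \eqref{eq:incl} shows that $\gamma$ is dominant and that $(A/A_1,B)$ is a cut of $\gamma$.
Let $\mathcal H$ be the set of minimal flat subspaces of $\gamma$ that this cut splits.
By Lemma~\ref{lem:basic}(c), none of them lies in a subspace of index $1$ for $\gamma$.
By the inductive hypothesis and Lemma~\ref{lem:rigid}, the set $\mathcal H$ is finite.

For $v \in V$, let $\gamma_v \colon E \times (B_1+\R v) \to W'$ be the restriction of $P_{W'}\beta$.
If $q \in B_1$ then $Eq \subseteq W'$, and so $K_{W'}(u,u';q,v') = K_W(u,u';q,v') = 0$ for all $u,u',v'$.
As $K_{W'}$ is alternating in its last two variables, $\gamma_v$ is flat.
It is also dominant, since it extends $\gamma$.
Write $W'$ as an orthogonal sum of minimal flat subspaces of $\gamma_v$.
By the inductive hypothesis, each summand has index at most $2$ for $\gamma_v$.
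Each summand is also flat for $\gamma$, and hence invariant under the projection of the cut $(A/A_1,B)$.
There are two cases.

If the cut splits no summand, then $EB$ is a sum of summands and is flat for $\gamma_v$.
So $v$ belongs to the subspace
\[
V_0 \coloneqq \{v \in V : K_{EB}(u,u';q,v) = 0 \text{ for all } u,u' \in E \text{ and } q \in B_1\}.
\]

If the cut splits a summand $H$, then $H$ has index at least $2$ for $\gamma$, by Lemma~\ref{lem:basic}(b).
Passing from $\gamma$ to $\gamma_v$ cannot decrease either of the two quotient dimensions in the definition of the index.
Hence both are unchanged, and in particular $v \in B_1+V^H$, where $V^H$ is taken with respect to $\beta$.
A subspace of $H$ is therefore flat for $\gamma$ if and only if it is flat for $\gamma_v$.
Thus $H \in \mathcal H$.

We have shown that $V$ is the union of $V_0$ and the finitely many subspaces $B_1+V^H$ with $H \in \mathcal H$.
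So one of these subspaces equals $V$.
If $B_1+V^H = V$ then $H$, being flat for $\gamma$, is flat for $\beta$, contrary to the minimality of $W$.
Therefore $V_0 = V$, which is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Suppose that every nonzero subspace has index at least $2$.
By Proposition~\ref{pro:eigen}, there is no common eigenspace and $\beta$ is dominant.
Write $W$ as an orthogonal sum of minimal flat subspaces.
By Proposition~\ref{pro:dominant}, each of them has index $2$.
\end{proof}

\section{Completing a line system}\label{sec:proofs}

In this section, we return to the notation of Section~\ref{sec:residual} and apply Theorem~\ref{thm:flat} to the residual map.
Recall that $\dim W = t$ and $c = D+1 \geqslant 24$.

\begin{lemma}\label{lem:rankone}
Suppose that $1 \leqslant t \leqslant D-1$ and that no matrix $M(y)$ with $y \in W$ has rank one.
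Then $t = D-1$ and $\rho(W) = (D+1)/2$.
\end{lemma}

\begin{proof}
Let $U$ be a nonzero subspace of $W$.
By assumption $\rho(U) \geqslant 2$.
Since $t < c$, Lemma~\ref{lem:ineq} with $F = W$ gives $\dim U-1 < 2(\rho(U)-1)$, that is, $\ind U \geqslant 2$.
By Theorem~\ref{thm:flat}, there is a flat subspace $H$ of index $2$.
Write $\rho = \rho(H)$ and $h = \dim H = 2\rho-2$.

Suppose that $\rho = 2$.
Then the matrices $M(y)$ with $y \in H$ are supported on a common plane, and $H$ has an orthonormal basis $y_1,y_2$.
The equation $K_H = 0$ says that the determinants of $M(y_1)$ and $M(y_2)$ on this plane have sum zero.
By continuity, the determinant vanishes for some nonzero $y \in H$.
Then $M(y)$ has rank one, a contradiction.

Thus $\rho \geqslant 3$.
Lemma~\ref{lem:ineq} with $U = F = H$ gives $c(\rho-2) \leqslant h(\rho-1)$, that is,
\[
c \leqslant h+2+\frac{2}{\rho-2}.
\]
Since $c \geqslant 24$, we have $h \geqslant 20$, so the fraction is less than $1$.
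Hence $h \geqslant c-2 = D-1$.
It follows that $H = W$, $t = D-1$, and $\rho = (D+1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
In case (i) we have $t \leqslant D-2$.
As long as $t \geqslant 1$, Lemma~\ref{lem:rankone} and Corollary~\ref{cor:newline} allow us to add a line, which decreases $t$ by one.
Repeating this step, we reach $t = 0$.

In case (ii) we have $t = D-1$, and it suffices to add one line.
Suppose that this is impossible.
Then, by Corollary~\ref{cor:newline} and Lemma~\ref{lem:rankone}, every $M(y)$ with $0 \ne y \in W$ has rank between $2$ and $(D+1)/2$.
Choose the spanning vectors $x_i$ and a vector $z$ so that $z^\T x_i = 1$ for all $i$.
Then $y = zz^\T-I/a$ is a nonzero element of $W$, and $M(y) = c\,zz^\T+\theta I$ for some $\theta \in \R$.
This matrix has rank one if $\theta = 0$, and rank at least $D-1$ otherwise.
Both are impossible.
\end{proof}

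\begin{corollary}\label{cor:gap}
Let $a \geqslant 5$ be odd and $D = a^2-2$.
Then either $N(D) = \binom{D+1}{2}$ or $N(D) \leqslant \binom D2+1$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:angle} with Theorem~\ref{thm:complete}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that there are $\binom{d+2}{2}$ equiangular lines in $\R^{d+1}$.
Fix a unit vector $x$ on one of them, and on each of the others take the unit vector having positive inner product with $x$.
The projections of these vectors onto $x^\perp$, once normalised, form a spherical two-distance set with $\binom{d+2}{2}-1 = d(d+3)/2$ elements.
By \eqref{eq:dgs}, we have $g(d) = d(d+3)/2$.

Now suppose that $g(d) > d(d+1)/2$.
By Theorem~\ref{thm:known}(e), we have $d = a^2-3$ for an odd integer $a$, and $a \geqslant 5$ because $d \geqslant 7$.
Lemma~\ref{lem:lift} and Theorem~\ref{thm:complete}, with $D = d+1$, give $N(d+1) = \binom{d+2}{2}$.
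Together with the lower bound in \eqref{eq:dgs}, this proves the second assertion.
\end{proof}

\section{Conclusion}

The argument has two ingredients.
Trace identities show that, for a line system close to Gerzon's bound to which no line can be added, the residual map has no small subspaces of the kinds listed in Theorem~\ref{thm:flat}.
That theorem shows that every flat map has one.
What remains of the problem of determining $g(d)$ is exactly the existence problem for tight spherical $5$-designs, to which we contribute nothing here.
After the dimensions settled in Table~\ref{tab:g}, the next case is $d = 118$, where the answer is $7139$ if $\R^{119}$ contains $7140$ equiangular lines and $7021$ if it does not.

For line systems, our method stops at $n = \binom D2+1$, where a minimal flat subspace of index $2$ first becomes consistent with Lemma~\ref{lem:ineq}.
We do not know whether a residual map of this kind actually occurs.
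The integrality conditions of \cite{GSY}, which we have not used, may help to decide this.

\begin{question}
Can the hyperplane condition be removed from Theorem~\ref{thm:complete}(ii)?
\end{question}

\begin{thebibliography}{99}

\bibitem{BMV}
E.~Bannai, A.~Munemasa, and B.~Venkov, \emph{The nonexistence of certain tight spherical designs}, St. Petersburg Math. J. \textbf{16} (2005), 609--625.

\bibitem{BargYu}
A.~Barg and W.-H. Yu, \emph{New bounds for spherical two-distance sets}, Exp. Math. \textbf{22} (2013), 187--194.

\bibitem{Blek}
G.~Blekherman, \emph{Nonnegative polynomials and sums of squares}, J. Amer. Math. Soc. \textbf{25} (2012), 617--635.

\bibitem{Bruck}
R.~H. Bruck, \emph{Finite nets. II. Uniqueness and imbedding}, Pacific J. Math. \textbf{13} (1963), 421--457.

\bibitem{Cartan}
\'E.~Cartan, \emph{Sur les vari\'et\'es de courbure constante d'un espace euclidien ou non-euclidien}, Bull. Soc. Math. France \textbf{47} (1919), 125--160; \textbf{48} (1920), 132--208.

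\bibitem{CD}
L.~Chen and D.~\v{Z}. \DJ okovi\'c, \emph{Properties and construction of extreme bipartite states having positive partial transpose}, Comm. Math. Phys. \textbf{323} (2013), 241--284.

\bibitem{DGS}
P.~Delsarte, J.~M. Goethals, and J.~J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem{GlazYu}
A.~Glazyrin and W.-H. Yu, \emph{Upper bounds for $s$-distance sets and equiangular lines}, Adv. Math. \textbf{330} (2018), 810--833.

\bibitem{GSY}
G.~R.~W. Greaves, J.~Syatriadi, and P.~Yatsyna, \emph{Equiangular lines in Euclidean spaces: dimensions 17 and 18}, Math. Comp. \textbf{92} (2023), 1867--1903; arXiv:2104.04330.

\bibitem{LMS}
J.~M. Leinaas, J.~Myrheim, and P.~\O. Sollid, \emph{Numerical studies of entangled positive-partial-transpose states in composite quantum systems}, Phys. Rev. A \textbf{81} (2010), 062329.

\bibitem{LS}
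P.~W.~H. Lemmens and J.~J. Seidel, \emph{Equiangular lines}, J. Algebra \textbf{24} (1973), 494--512.

\bibitem{Moore}
J.~D. Moore, \emph{Submanifolds of constant positive curvature. I}, Duke Math. J. \textbf{44} (1977), 449--484.

\bibitem{Musin}
O.~R. Musin, \emph{Spherical two-distance sets}, J. Combin. Theory Ser. A \textbf{116} (2009), 988--995.

\bibitem{NV}
G.~Nebe and B.~Venkov, \emph{On tight spherical designs}, St. Petersburg Math. J. \textbf{24} (2013), 485--491.

\bibitem{Xu}
Z.~Xu, \emph{Arithmetic nonexistence conditions for tight spherical $5$-designs}, preprint (2026), arXiv:2609.36725.

\bibitem{Yu}
W.-H. Yu, \emph{New bounds for equiangular lines and spherical two-distance sets}, SIAM J. Discrete Math. \textbf{31} (2017), 908--917.

\end{thebibliography}

\end{document}
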